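\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
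\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}

\title[Classical groups and unramified extensions of quadratic fields]
{Classical groups in characteristic two as unramified Galois groups
over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $q$ a power of $2$ and $n$ large, the groups $\SL_n(q)$,
$\SU_{2n}(q)$, $\Sp_{2n}(q)$ and $\Omega^+_{2n}(q)$ are Galois groups of
everywhere unramified extensions of infinitely many quadratic fields. We
deduce this from realizations over $\Q$ in which every ramification index is
at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The unramified inverse Galois problem asks whether
$G$ is the Galois group of an everywhere unramified extension of a quadratic
field (see \cite{KNS}, Question 1). The Cohen--Lenstra heuristics and their
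non-abelian extensions \cite{Wood} predict a positive answer. For simple
groups, the known cases are the alternating groups (\cite{Uchida,Yamamoto},
see also \cite{Kedlaya}) and individual groups of small order, such as the
following ones from \cite{KRS,KNS}.

\begin{theor}[K\"onig--Rabayev--Sonn, K\"onig--Neftin--Sonn]
Each of the groups $\PSL_2(7)$, $\PSL_2(11)$, $\PSL_3(3)$, $\Sp_6(2)$ and
$M_{11}$ is the Galois group of an everywhere unramified extension of
infinitely many quadratic fields.
\end{theor}

More recently K\"onig \cite{Konig} treated infinitely many double covers of
alternating groups. To our knowledge, the problem has remained open for every
infinite family of simple groups of Lie type. Many classical groups of large
rank do occur over $\Q$, by work of V\"olklein \cite{Volklein},
Dettweiler--Reiter \cite{DR} and Nesterov \cite{Nesterov}, but these
constructions do not bound the ramification indices by $2$.

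Our main result is the following.

\begin{theor}\label{main}
Let $q$ be a power of $2$. There is an integer $n_0(q)$ such that the
following holds when $n\geq n_0(q)$ and $G$ is one of
$$\SL_n(q),\qquad \SU_{2n}(q),\qquad \Sp_{2n}(q),\qquad \Omega^+_{2n}(q).$$
\begin{enumerate}
\item There is a Galois extension $L/\Q$ with group $G$ whose ramification
index at each odd prime is at most $2$, and whose completions above $2$ are
contained in $\Q_2(\sqrt{-1},\sqrt5)$. It can be chosen linearly disjoint
from any given number field.
\item A positive proportion of the imaginary quadratic fields have an
everywhere unramified Galois extension with group $G$. The same is true for
any quotient of a finite direct product of such groups.
\end{enumerate}
\end{theor}

Types $B$ and $C$ give the same groups in characteristic $2$. Thus, over a
given field of even order, the problem is solved for all but finitely many
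untwisted simple groups of Lie type. We do not treat $\SU_{2n+1}(q)$,
$\Omega_{2n}^-(q)$ or odd $q$, and our $n_0(q)$ is very large. The prime $2$
may ramify in $L$, so we do not obtain the tame refinement asked for in
\cite{KNS}, Question 2.

The field $L$ is cut out by a subquotient of $H^1(C,W)$. Here $W$ is a module
in characteristic $2$ for an auxiliary finite group $H$, and $C$ is the
quotient of a complete intersection curve by a free action of $H$, as in the
Godeaux--Serre construction \cite{Serre}. These curves are parametrized by an
open subset of an affine space, and they acquire only nodes in codimension
one. A degeneration to a grid of lines controls the small primes.

Section~\ref{prelim} collects some auxiliary results. In
Section~\ref{proofmain} we deduce Theorem~\ref{main} from the generation
theorem below, which is proved in Section~\ref{proofgen}. It applies in two
settings.
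\begin{itemize}
\item \emph{Hermitian.} The ring $k$ is $\F_{q^2}$ or $\F_q\times\F_q$, with
its non-trivial involution over $\F_q$. Both $V$ and $W\neq0$ are free
$k$-modules of finite rank with non-degenerate hermitian forms, and
$G(V)=\SU(V)$. For $k=\F_q\times\F_q$ this is a special linear group over
$\F_q$.
\item \emph{Quadratic.} The ring $k$ is $\F_q$, the space $W\neq 0$ has a
non-degenerate alternating form, $V$ has a non-singular quadratic form $Q$,
and $G(V)=\Omega(V)$. If $\dim V$ is odd, the polar form has a radical of
dimension one and $G(V)\simeq\Sp_{\dim V-1}(q)$.
\end{itemize}
Put $R=\End_k(W)$. Every $x\in\Hom_k(W,V)$ has an adjoint $x^*:V\to W$, given
by $(xw,v)=(w,x^*v)$. We call $x$ \emph{singular} if $x^*x=0$ and, in the
quadratic setting, $Q\circ x=0$. Then $T_x=1+xx^*$ is an isometry of $V$ with
$T_x^2=1$.

\begin{theor}\label{generation}
Let $\Delta\subset\Hom_k(W,V)$ be a set of singular elements, and let
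$\Gamma$ be the group generated by the $T_\delta$, $\delta\in\Delta$. Assume
that
\begin{enumerate}
\item $\Delta$ is a $\Gamma$-orbit and spans $\Hom_k(W,V)$ over $\F_2$;
\item there are $\delta_1,\dots,\delta_\mu\in\Delta$, with
$\mu\geq4\dim_{\F_2}R+6$, such that $(\delta_i^*\delta_j)$ is an invertible
matrix with entries in $\F_2\subset R$, and such that the $T_{\delta_i}$
generate on $M=\bigoplus\F_2\delta_i$ the full orthogonal group of a
quadratic form with polar form $x^*y$.
\end{enumerate}
Then $\Gamma=G(V)$.
\end{theor}

Classical groups are recognized from a large block in \cite{BM}, Theorems 1.3
and 1.4, by means of the classification of transvection groups. Our block is
small compared with $V$ and is defined over $\F_2$. We therefore work
directly with Eichler transformations, a technique used for vanishing
lattices in \cite{Janssen} and over group rings in \cite{Looijenga}.

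\begin{remark}
Condition (2) cannot be omitted. Take $W=k=\F_{q^2}$, an orthonormal basis
$v_1,\dots,v_n$ of $V$ with $n\geq3$, and let $\Delta$ consist of the vectors
$\zeta v_i+\zeta'v_j$ with $i\neq j$ and $\zeta,\zeta'$ of norm $1$. Then (1)
holds, but $\Gamma$ is monomial.
\end{remark}

\section{Preliminary results}\label{prelim}

We call a finite Galois extension of $\Q$ \emph{admissible} if it has the
local properties stated in Theorem~\ref{main}\,(1). Admissibility passes to
Galois subextensions. It also passes to composita, because tame inertia
groups are cyclic. Since the groups of Theorem~\ref{main} are perfect, the
next lemma shows that part (1) implies part (2).

\begin{lemma}
Let $L$ be admissible, and let $D\equiv3\pmod4$ be a negative squarefree
integer divisible by all odd primes ramified in $L$. Then
$L(\sqrt D)/\Q(\sqrt D)$ is everywhere unramified.
\end{lemma}

\begin{proof}
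At odd primes this is Abhyankar's lemma. The field $\Q_2(\sqrt D)$ is
$\Q_2(\sqrt{-1})$ or $\Q_2(\sqrt{-5})$, and $\Q_2(\sqrt{-1},\sqrt5)$ is
unramified over both. There is no real place.
\end{proof}

The following combination of Hilbert's theorem with a sieve in codimension
two is of a standard kind (compare \cite{Ekedahl}). If $\rho$ is a
homomorphism defined on $\pi_1(U)$ and $u\in U(K)$, we write $\rho_u$ for the
induced homomorphism on the absolute Galois group $\Gal_K$.

\begin{lemma}\label{specialize}
Let $U\subset\Aff^m_\Q$ be a dense open subset, $G$ a finite group, and
$\rho:\pi_1(U)\to G$ a continuous homomorphism. Let $K/\Q$ be a finite Galois
extension with $\rho(\pi_1(U_K))=G$. Let $\cZ\subset\Aff^m_\Z$ be closed,
with generic fibre of codimension at least $2$. If $\cS$ is a large enough
finite set of primes, and $u_p\in U(\Q_p)$ is given for each $p\in\cS$, then
there is $u\in U(\Q)$ such that
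\begin{enumerate}
\item $\rho_u(\Gal_K)=G$;
\item for $p\in\cS$, the restriction of $\rho_u$ to $\Gal_{\Q_p}$ is
conjugate to $\rho_{u_p}$;
\item for $p\notin\cS$, either $\rho_u$ is unramified at $p$, or
$u\in(\Aff^m_\Z\setminus\cZ)(\Z_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a linear change of coordinates, and for $\cS$ large, the ideal of $\cZ$
over $\Z[1/\cS]$ contains a non-zero polynomial $a(x_1,\dots,x_{m-1})$ and a
polynomial $b$ that is monic in $x_m$. We include in $\cS$ all primes up to
$\deg b$.

By Hilbert's theorem some $u'\in U(\Q)$ satisfies (1). By Chebotarev's
theorem there is a finite set $\cT$ of primes outside $\cS$, totally split in
$K$ and unramified for $\rho_{u'}$, whose Frobenius elements meet every
conjugacy class of $G$. Put $u_p=u'$ for $p\in\cT$. By Krasner's lemma, any
$u$ close to $u_p$ for all $p\in\cS\cup\cT$ satisfies (2) at all these
primes. It then satisfies (1), since no proper subgroup meets every conjugacy
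class.

Choose the first $m-1$ coordinates of $u$ close to those of the $u_p$,
integral outside $\cS\cup\cT$, and with $a(u)\neq0$. Choose the last
coordinate in the same way, asking in addition that $b(u)$ be a unit at the
finitely many primes outside $\cS\cup\cT$ that divide $a(u)$. This is
possible by the Chinese remainder theorem, and it gives (3).
\end{proof}

A split node $\Z_p[[x,y]]/(xy-c)$ is said to have \emph{thickness} $v_p(c)$.

\begin{lemma}\label{division}
Let $J$ be the Jacobian of a smooth projective curve over $\Q_p$ that has a
semistable model over $\Z_p$.
\begin{enumerate}
\item If $p$ is odd, then $\Q_p(J[2])$ has ramification index at most $2$.
\item Let $p=2$. If all components of the special fibre are isomorphic to
$\PP^1_{\F_2}$, and all nodes are split of even thickness, then
$\Q_2(J[2])\subset\Q_2(\sqrt{-1},\sqrt5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), every element $\sigma$ of inertia satisfies $(\sigma-1)^2=0$ on
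$J[2]$ (\cite{SGA7}, Expos\'e IX), that is $\sigma^2=1$. So inertia acts
through a tame, hence cyclic, group of exponent at most $2$.

In (2) the curve is a Mumford curve \cite{Mumford}. By \cite{MD}, $J$ is the
analytic quotient of a split torus by the lattice generated by the rows of a
matrix $(q_{ij})$ with entries in $\Q_2^\times$. Moreover $(v_2(q_{ij}))$ is
the Gram matrix of a basis of cycles of the dual graph, whose edges are
weighted by the thicknesses. Thus $\Q_2(J[2])$ is generated by square roots
of elements of even valuation. Modulo squares, such elements are $\pm1$ or
$\pm5$.
\end{proof}

We shall use the following case of the results of Wajnryb \cite{Wajnryb} and
Janssen \cite{Janssen}.

\begin{theor}\label{wajnryb}
Let $m\geq4$ be prime to $3$, and let $M$ be the first homology group, with
coefficients in $\F_2$, of the Milnor fibre of $z_1^3+z_2^m$. It has
dimension $2(m-1)$, and its intersection form is non-degenerate. The
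transvections attached to a distinguished basis of vanishing cycles generate
the full orthogonal group of a quadratic refinement of this form.
\end{theor}

We now choose, for each of the four families, a module $W$ and a finite group
$H_0$ acting on it by isometries.
\begin{itemize}
\item \emph{Linear case.} Take $k=\F_q\times\F_q$, $H_0=\SL_3(q)$ and
$W=\F_q^3\times(\F_q^3)^*$.
\item \emph{Unitary case.} Take $W=k=\F_{q^2}$, and let $H_0$ be the group of
elements of norm $1$.
\item \emph{Symplectic case.} Take $k=\F_q$, $H_0=\Or^+_{10}(q)$ and
$W=\F_q^{10}$, with the polar form.
\item \emph{Orthogonal case.} Take $k=\F_q$. Let $\cO$ and $\wt W$ be the
rings of Witt vectors of $\F_q$ and $\F_{q^2}$. Let $\sigma$ be the
non-trivial automorphism of $\wt W$ over $\cO$, and let $\eta\in\wt W$ have
norm $-1$. The $(q+1)$-th roots of unity and $\eta\sigma$ generate a finite
subgroup $H_0$ of $\SL(\wt W)=\SL_2(\cO)$. Put $W=\wt W/2\wt W$. Both $\wt W$
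and $W$ carry the determinant form.
\end{itemize}
Let $\nu$ be the rank of $W$. Put $W_1=\F_q^3$ in the linear case and $W_1=W$
otherwise. For $0\leq i<2\nu$ the group $H=W_1^i\rtimes H_0$ acts on $W$
through $H_0$, and we set
$$a(H)=2\dim_{\F_q}H^1(H,W)/\dim_{\F_q}k .$$

\begin{lemma}\label{modules}
The image of $H$ spans $R$ over $\F_2$, and $W$ has no non-zero invariants or
coinvariants. As $i$ varies, $a(H)$ takes every value modulo $2\nu$ in the
linear case, and every even value modulo $2\nu$ in the other cases.
\end{lemma}

\begin{proof}
The span is a subring of $R$. In the linear case it contains
$(\lambda E_{rs},\lambda E_{sr})$ for $r\neq s$ and $\lambda\in\F_q$. Products
of two such elements give $(\lambda E_{rs},0)$ and $(0,\lambda E_{rs})$, which
generate $R$. The $(q+1)$-th roots of unity generate the ring $\F_{q^2}$.
This settles the unitary case, and also the orthogonal case, where
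$R=\F_{q^2}\oplus\F_{q^2}\sigma$. In the symplectic case $\Or_{10}^+(2)$
spans $M_{10}(\F_2)$, and every element of $\F_q$ is an entry of a matrix in
$H_0$. The statement on invariants and coinvariants is clear.

Finally $H^1(H,W)=H^1(H_0,W)\oplus\Hom_R(W_1,W)^i$. The module
$\Hom_R(W_1,W)$ is $\F_q$ in the linear case and $k$ otherwise. So
$a(H)=a(H_0)+i$ in the linear case. In the other cases $a(H)=a(H_0)+2i$, and
$a(H_0)$ is even.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We fix one of the finitely many pairs $(H,W)$ above, and we take
Theorem~\ref{generation} for granted. For every large integer $g$ we shall
realize the classical group of the corresponding family whose natural module
has dimension
\begin{equation}\label{rank}
\nu(2g-2)-a(H).
\end{equation}
By Lemma~\ref{modules}, this covers all the required dimensions.

\subsection{A family of curves}\label{family}

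Let $H$ act freely on $\{1,\dots,N\}$, where $N\geq6$ is fixed, and hence on
$X=(\PP^1_\Q)^N$. Put $Y=X/H$. The image $Z\subset Y$ of the points with
non-trivial stabilizer has dimension at most $N/2\leq N-3$. Let $\cL$ be the
pullback of the hyperplane bundle under $Y\to X/\mathfrak S_N=\PP^N$. It is
ample and globally generated. The sections of $\cL^d$ are the $H$-invariant
polynomials in $x_1,\dots,x_N$ of degree at most $d$ in each variable.

By adjunction, the intersection of $N-1$ general members of $|\cL^d|$ has
genus $g_d$, where
$$2g_d-2=((N-1)d-2)\,d^{N-1}N!/|H|.$$
To reach the genus $g$ we prescribe nodes. Let $d$ be minimal with
$g_d\geq g$, and let $s\geq1$ be minimal with $s^N\geq g_d-g$. Since
$g_d-g=O(d^{N-1})$, we have $s=o(d)$ as $g\to\infty$.

Choose disjoint sets $\Theta_1,\dots,\Theta_{N-1}$, each consisting of $d$
powers of $4$, and let $\Theta$ be their union. Choose sets $B_1,\dots,B_N$
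of size $s$, with $B_l\subset\Theta_l$ for $l\leq N-2$ and
$B_{N-1},B_N\subset\Theta_{N-1}$. Let $\Sigma$ be a subset of the box
$B=\prod B_l$ with $g_d-g$ elements. A point of $B$ has only its first
coordinate in $\Theta_1$, so $hB\cap B=\emptyset$ for $h\neq1$. Thus $\Sigma$
embeds in $(Y\setminus Z)(\Q)$.

Let $X'$ be the blow-up of $X$ at $H\Sigma$. Then $Y'=X'/H$ is the blow-up of
$Y$ at $\Sigma$, and we denote its exceptional divisor by $E$. Put
$$\cL_l=\cL^d(-E)\quad(1\leq l\leq N-2),\qquad \cL_{N-1}=\cL^d(-2E).$$

\begin{lemma}\label{gg}
The bundle $\cM=\cL^{s|H|}(-E)$ is globally generated.
\end{lemma}

\begin{proof}
The ideal sheaf of $\Sigma$ in $X$, twisted by $\cO_X(s,\dots,s)$, is
globally generated. Indeed the polynomials $\prod_{b\in B_i}(x_i-b)$ cut out
$B$, and we add the Lagrange polynomials of the points of
$B\setminus\Sigma$. Let $\varphi$ be a section of this sheaf. Its norm
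$\prod_h h\varphi$ is a section of $\cL^{s|H|}$ vanishing on $\Sigma$. A
general $\varphi$ is non-zero on any given finite set outside $\Sigma$. So
the norms have no common zero in $Y\setminus\Sigma$. Near a point of
$\Sigma$, the norm of a general $\varphi$ is $\varphi$ times a unit. Hence
the norms generate the twisted ideal sheaf of $\Sigma$ in $Y$.
\end{proof}

Fix $d_1$ such that $\cL^{d_1}$ is very ample on $Y$. Then
$\cN=\cM\otimes\cL^{d_1}$ is very ample on $Y'$, and
\begin{equation}\label{ample}
\cL_l=\cN\otimes\cL^{d-s|H|-d_1}\quad(l\leq N-2),\qquad
\cL_{N-1}=\cN^2\otimes\cL^{d-2s|H|-2d_1}.
\end{equation}
The exponents tend to infinity with $g$. In particular all the $\cL_l$ are
very ample.

Let $\Aff$ be the affine space $\bigoplus_l H^0(Y',\cL_l)$ over $\Q$. For
$u=(F_l)\in\Aff$, let $C_u\subset Y'$ and $\wt C_u\subset X'$ be the zero
schemes of $u$. Let $\Aff^\circ$ be the open set where $C_u$ is a curve that
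avoids $Z$ and has at worst nodes. Let $U\subset\Aff^\circ$ be the open set
where it is also smooth. Over $\Aff^\circ$ the map $\wt C_u\to C_u$ is an
\'etale $H$-cover, and $\wt C_u$ is connected, being an intersection of ample
divisors. By adjunction $C_u$ has arithmetic genus $g_d-|\Sigma|=g$.

\begin{lemma}\label{codim}
The complement of $\Aff^\circ$ in $\Aff$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Passing through a given point imposes $N-1$ conditions, and
$\dim Z\leq N-3$. This deals with the curves that meet $Z$. Let
$y\in Y'\setminus Z$. The $\cL_l$ generate $1$-jets at $y$. So the $u$ that
vanish at $y$ with dependent differentials form an irreducible set of
codimension $(N-1)+2$. By \eqref{ample}, $\cL_{N-1}$ generates $2$-jets, so
some such $u$ has an ordinary node at $y$. Worse singularities at $y$
therefore occur in codimension at least $N+2$. Finally $y$ varies in
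dimension $N$.
\end{proof}

We now describe a special member. Consider on $X$ the equations
$$F_l^0=\prod_{i=1}^N\prod_{a\in\Theta_l}(x_i-a)=0\qquad(1\leq l\leq N-1).$$
They say that each $\Theta_l$ contains one of the coordinates. So they define
a union of coordinate lines. Each of its points has at least $N-1>N/2$
distinct coordinates, hence has trivial stabilizer. The singular points are
those with all coordinates in $\Theta$. At such a point $(a_i)$, exactly one
$\Theta_l$ contains two coordinates $a_j,a_{j'}$. Up to units, the local
equations are
\begin{equation}\label{node}
x_i-a_i=0\quad(i\neq j,j'),\qquad (x_j-a_j)(x_{j'}-a_{j'})=0.
\end{equation}
The points of $H\Sigma$ are of this kind, with $l=N-1$. Hence $u_0=(F_l^0)$
lies in $\Aff^\circ$, and $\wt C_{u_0}$ is this union of lines with the nodes
in $H\Sigma$ normalized.

By Lemma~\ref{gg} there is a section $\psi$ of $\cM$, defined over $\Q$, that
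vanishes at no node of $C_{u_0}$. The polynomial $\psi^2$ has degree at most
$d$ in each variable and vanishes doubly on $\Sigma$. So it gives a section
of every $\cL_l$, and we can put
$$u_t=(F_l^0+t\psi^2)_l .$$
By \eqref{node} this deformation smooths all the nodes. Thus $u_t\in U$ for
all but finitely many $t$.

\subsection{Local points}

\begin{prop}\label{local}
Let $p$ be a prime, and let $t\in\Q_p^\times$ have even and sufficiently
large valuation. Then $\wt C_{u_t}$ has a semistable model over $\Z_p$. For
$p=2$ this model satisfies the hypotheses of Lemma~\ref{division}\,(2).
\end{prop}

\begin{proof}
Let $\cP$ be a semistable model of $\PP^1$ over $\Z_p$ in which the points of
$\Theta$ reduce to distinct smooth points. For $p=2$ we take the chain of
projective lines with coordinates $x/a$, $a\in\Theta$. Its nodes are split of
even thickness. The points of $H\Sigma$ give disjoint sections in the smooth
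locus of $\cP^N$. Let $\mathcal X$ be the blow-up along these sections; it is
a Cohen--Macaulay model of $X'$.

The strict transform $\mathcal D_l$ of the closure of the divisor $F_l^0=0$
is a Cartier divisor on $\mathcal X$. The intersection $\mathcal C_0$ of the
$\mathcal D_l$ is a union of copies of $\cP$, which cross transversally along
sections in their smooth loci. For $v_p(t)$ large, the functions
$1+t\psi^2/F_l^0$ are global sections of
$\cO_{\mathcal X}(\mathcal D_l)$. They define a subscheme $\mathcal C_t$ that
agrees with $\mathcal C_0$ modulo any prescribed power of $p$. Its fibres are
curves and it is cut out by $N-1$ equations, so it is flat. Hence it is a
semistable model of $\wt C_{u_t}$.

Now let $p=2$. All components of the special fibre are projective lines over
$\F_2$, and all nodes are split. The nodes that come from $\cP$ keep their
thickness, by the congruence with $\mathcal C_0$.

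Any other node is the reduction of a node $\xi=(a_i)$ of $\wt C_{u_0}$. There
the completed local ring of $\mathcal X$ is $\Z_2[[z_1,\dots,z_N]]$, with
$z_i=x_i/a_i-1$. For $b\in\Theta$, the function $x_i-b$ equals $a_iz_i$ if
$b=a_i$, and is a unit times a power of $4$ otherwise. So the equations of
$\mathcal C_t$ take the form
$$z_i=t\gamma_i\quad(i\neq j,j'),\qquad z_jz_{j'}=t\gamma ,$$
with $\gamma_i,\gamma\in\Z_2[[z_1,\dots,z_N]][1/2]$ independent of $t$. Here
$\gamma(0)$ is $\psi(\xi)^2$ times a unit and a power of $4$, so it is
non-zero of even valuation. For $v_2(t)$ large we eliminate the $z_i$ with
$i\neq j,j'$, and move the origin to the critical point of the last equation.
That equation then becomes $zz'=t\gamma(0)+O(t^2)$ in suitable coordinates.
The thickness is $v_2(t)+v_2(\gamma(0))$, which is even.
\end{proof}

\subsection{The Galois representation}

For $u\in U$ write $C=C_u$ and $\wt C=\wt C_u$. The cover $\wt C\to C$ makes
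$W$ into a local system on $C$. The geometric cohomology groups
$\cH=H^1(C,W)$ form an \'etale local system on $U$. By Lemma~\ref{modules} we
have $H^0(C,W)=H^2(C,W)=0$, so $\cH$ is free of rank $\nu(2g-2)$ over $k$.

The cup product and the form on $W$ give a non-degenerate pairing on $\cH$.
It is hermitian, or symmetric when $k=\F_q$. It is invariant under the
arithmetic fundamental group $\pi_1(U)$, because Tate twists are trivial
modulo $2$. Inflation gives a constant submodule $A=H^1(H,W)\subset\cH$, and
restriction gives a $\pi_1(U)$-equivariant embedding
\begin{equation}\label{embedding}
\cH/A\hookrightarrow H^1(\wt C,\F_2)\otimes_{\F_2}W.
\end{equation}

Over $\C$ we identify $\cH$ with $H_1(C,W)$ by Poincar\'e duality. A simple
closed curve on $C$, together with a lift to a closed curve on $\wt C$ of
degree one over it, defines a map $\delta:W\to\cH$. It sends $w$ to the class
of the curve with coefficient $w$. Changing the lift replaces $\delta$ by
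$\delta h$, with $h\in H$ arbitrary. We have $\delta^*\delta=0$ and
$\delta W\subset A^\perp$. By the Picard--Lefschetz formula, the Dehn twist
along the curve acts on $\cH$ as $1+\delta\delta^*$.

For small $t\neq 0$, the curve $C_{u_0}$ is obtained from $C_{u_t}$ by
collapsing disjoint circles, which lift to $\wt C_{u_t}$. Let
$\Lambda\subset\cH$ be the image of $H^1(C_{u_0},W)$.

\begin{lemma}\label{lagrangian}
We have $A\subset\Lambda=\Lambda^\perp$, and $\Lambda$ is the sum of the
submodules $\delta W$ attached to the collapsed circles.
\end{lemma}

\begin{proof}
The $H$-cover extends over $C_{u_0}$, so $A\subset\Lambda$. A class comes
from $C_{u_0}$ exactly when it vanishes on the collapsed circles. Hence
$\Lambda^\perp=\sum\delta W$. The circles are disjoint, so
$\Lambda^\perp\subset\Lambda$. The normalization of $C_{u_0}$ is a union of
spheres. Pulling back to it is injective on $H^2(C_{u_0},k)$ and kills
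$H^1(C_{u_0},W)$. So the pairing vanishes on $\Lambda$, that is
$\Lambda\subset\Lambda^\perp$.
\end{proof}

In particular $A\subset A^\perp$. We put $V=A^\perp/A$. It carries a
non-degenerate pairing, and it is free over $k$ of rank \eqref{rank}. Let
$\rho$ be the representation of $\pi_1(U)$ on $V$. Let $G_{\rm ar}$ be its
image, and let $G_{\rm geo}$ be the image of the geometric fundamental group.

\begin{cor}\label{admissible}
The group $G_{\rm ar}$ is the Galois group of an admissible extension of
$\Q$. If $G_{\rm ar}=G_{\rm geo}$, this extension can be chosen linearly
disjoint from any given number field.
\end{cor}

\begin{proof}
Let $\cZ$ be the closure of $\Aff\setminus\Aff^\circ$ in an integral model
$\Aff_\Z$ of $\Aff$. For $\cS$ large and containing $2$, the curves $\wt C_u$
extend to a flat proper family of nodal curves over
$(\Aff_\Z\setminus\cZ)[1/\cS]$. By Lemma~\ref{codim} we may apply
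Lemma~\ref{specialize}, with the local points given by
Proposition~\ref{local}. We can always take $K=\Q$, and we can take any $K$
if $G_{\rm ar}=G_{\rm geo}$.

By \eqref{embedding}, the field cut out by $\rho_u$, at a local or global
point $u$, lies in the $2$-division field of the Jacobian of $\wt C_u$. So
Lemma~\ref{division} gives the required property at the primes of $\cS$. At
any other prime, either $\rho_u$ is unramified, or $\wt C_u$ has a semistable
model and Lemma~\ref{division}\,(1) applies.
\end{proof}

It remains to show that $G_{\rm ar}$ and $G_{\rm geo}$ are both equal to the
expected classical group.

\subsection{Vanishing cycles}\label{vanishing}

Here we work over $\C$. Fix general $F_1,\dots,F_{N-2}$. They define a smooth
surface $S\subset Y'\setminus Z$, with an \'etale $H$-cover
$\wt S\subset X'$. The Lefschetz theorem for zero loci of ample vector
bundles (\cite{Lazarsfeld}, Theorem 7.1.1) gives $H_i(\wt S,\Z)=H_i(X',\Z)$
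for $i\leq1$. Thus $\wt S$ is connected and
\begin{equation}\label{h1}
H_1(\wt S,\Z)=0 .
\end{equation}

As $F_{N-1}$ varies, the curves $C_u$ are the hyperplane sections of $S$ in a
projective embedding. Fix a smooth one $C$. We recall the following facts
from Lefschetz theory (see \cite{Lamotke}).
\begin{itemize}
\item The monodromy of the smooth sections is generated by the Dehn twists
along the vanishing cycles.
\item The monodromy permutes the vanishing cycles transitively.
\item The map $\pi_1(C)\to\pi_1(S)$ is onto, and its kernel is normally
generated by the vanishing cycles.
\end{itemize}
Let $\Delta\subset\Hom_k(W,V)$ be the set of maps defined by all lifts of all
vanishing cycles. Let $\Gamma\subset G_{\rm geo}$ be generated by the
corresponding elements $1+\delta\delta^*$.

\begin{prop}\label{hypotheses}
For $g$ large, $\Delta$ satisfies conditions (1) and (2) of
Theorem~\ref{generation}. Moreover the vanishing cycles are non-separating,
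and the submodules $\delta W\subset\cH$ span $A^\perp$.
\end{prop}

\begin{proof}
Consider the pairs $(\wt y,F_{N-1})$ where $\wt y\in\wt S$ and the section is
singular at the image of $\wt y$. They form a vector bundle over the
connected surface $\wt S$. So the open subset where the section has just one
node, and no other singularity, is connected. A lifted vanishing cycle is
given by such a pair and a path leading to it through smooth sections. Given
two of them, join the two pairs inside this open subset and push the path off
the discriminant. This gives a loop whose monodromy carries one lifted cycle
to the other. Hence $\Delta$ is a $\Gamma$-orbit.

By the five-term exact sequence for $\pi_1(C)\to\pi_1(S)$, the $\delta W$ span
the kernel of $H_1(C,W)\to H_1(S,W)$. By \eqref{h1} we have
$H_1(S,W)=H_1(H,W)$, so this kernel is $A^\perp$. Since $\Delta H=\Delta$,
Lemma~\ref{modules} shows that the $\F_2$-span of $\Delta$ is a right
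$R$-submodule of $\Hom_k(W,V)$. Such a submodule equals $\Hom_k(W,V')$, where
$V'$ is the sum of the images of its elements. Here $V'=V$, which proves (1).

For (2) we use one very singular section, as is done in \cite{KPS}. Fix $m$
prime to $3$ with $\mu=2(m-1)\geq4\dim_{\F_2}R+6$, and a point
$y\in S\setminus E$. For $g$ large, \eqref{ample} shows that $\cL_{N-1}$ is
the product of a very ample bundle and $\mu+2$ copies of $\cL^{d_1}$. Its
sections therefore realize all $(\mu+1)$-jets at $y$, and those with zero jet
have no common zero other than $y$. By Bertini's theorem, some section has
the jet $z_1^3+z_2^m$ at $y$ and defines a curve on $S$ that is smooth
elsewhere. A singularity of Milnor number $\mu$ is $(\mu+1)$-determined, so
this curve has the singularity $z_1^3+z_2^m$.

A general pencil through a nearby section gives a distinguished basis of
vanishing cycles of this singularity, inside a small ball around $y$. We lift
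them all to one sheet of $\wt S$ over the ball, and obtain
$\delta_1,\dots,\delta_\mu\in\Delta$. Then $\delta_i^*\delta_j$ is the
intersection number modulo $2$, and (2) follows from Theorem~\ref{wajnryb}.
Some of these intersection numbers are odd. So one vanishing cycle is
non-separating, and hence all are.
\end{proof}

\subsection{Linear and unitary cases}

Theorem~\ref{generation} and Proposition~\ref{hypotheses} give
$\Gamma=\SU(V)$. The group $G_{\rm ar}$ preserves the hermitian form. So its
determinant takes values in a group of order $q-1$ or $q+1$, which is odd. By
Corollary~\ref{admissible}, $G_{\rm ar}$ is a Galois group over $\Q$ with
inertia groups of order at most $2$. The determinant is then an unramified
character of $\Gal_\Q$, and is trivial by Minkowski's theorem. Thus
$G_{\rm ar}=G_{\rm geo}=\SU(V)$.

\subsection{Orthogonal case}

Since $H^0(C,W)=H^2(C,W)=0$, the $\cO$-module $\wt\cH=H^1(C,\wt W)$ is free
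with reduction $\cH$. The alternating form on $\wt W$ gives a symmetric form
on $\wt\cH$, which $\pi_1(U)$ preserves up to factors in $\Z_2^\times$. The
elements $x$ with $(x,x)\in2\cO$ form a submodule $\wt\cH_0\supset2\wt\cH$.
The formula
$$Q(x)=\tfrac12(x,x)\bmod2$$
defines a $\pi_1(U)$-invariant quadratic form on $\wt\cH_0/2\wt\cH\subset\cH$,
whose polar form is the given pairing.

A lifted simple closed curve with a coefficient in $\wt W$ has
self-intersection zero. So $Q$ is defined, and vanishes, on every $\delta W$.
By Proposition~\ref{hypotheses} it is defined on $A^\perp$. By
Lemma~\ref{lagrangian} it vanishes on $\Lambda\supset A$. Hence $Q$ descends
to $V$, where it has plus type because $\Lambda/A$ is totally singular of
half the dimension. Theorem~\ref{generation} now gives
$$\Omega^+(V)=\Gamma\subset G_{\rm geo}\subset G_{\rm ar}\subset\Or^+(V).$$

The group $G_{\rm geo}$ is generated by loops around the divisors in
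$\Aff\setminus U$. By Lemma~\ref{codim} these loops act as products of
elements $T_\delta$ with $\delta$ singular. Each such element lies in
$\Omega^+(V)$: the rank of $\delta\delta^*$ is that of the alternating form
$(\delta^*v,\delta^*v')$, so it is even. Thus $G_{\rm geo}=\Omega^+(V)$.

Finally, view $u_t$ as a point of $U(\Q((t)))$. The group $\Gal_{\Q((t))}$
maps onto $\Gal_\Q$, so its image and $G_{\rm geo}$ generate $G_{\rm ar}$.
This image stabilizes $\Lambda/A$, because the specialization map from
$H^1(C_{u_0},W)$ is Galois equivariant. The stabilizer of a maximal totally
singular subspace lies in $\Omega^+(V)$. Hence $G_{\rm ar}=\Omega^+(V)$.

\subsection{Symplectic case}

The pairing on $V$ is symmetric and $V$ is spanned by isotropic vectors, so
the pairing is alternating. Thus $G_{\rm ar}\subset\Sp(V)$. We must rule out
an orthogonal group. For this we use quadratic forms that come from a
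Heisenberg group, in the manner of \cite{PR}.

\begin{lemma}\label{noform}
No quadratic form on $V$ with the given polar form vanishes on $\delta W$ for
all $\delta\in\Delta$.
\end{lemma}

\begin{proof}
Write the quadratic form of $W$ as $\beta(w,w)$, with $\beta$ bilinear and
defined over $\F_2$. Let $\mathcal E=W\times\F_q$, with the product
$(v,a)(w,b)=(v+w,a+b+\beta(v,w))$. Let $\widehat H$ be the group of pairs
$(h,\varphi)$, where $h\in H$ and $\varphi$ is a quadratic form on $W$ whose
polar form is the alternating form $\beta(hv,hw)+\beta(v,w)$. The product is
$(h,\varphi)(h',\varphi')=(hh',\varphi\circ h'+\varphi')$, and $\widehat H$
acts on $\mathcal E$ by $(w,a)\mapsto(hw,a+\varphi(w))$. Identifying $y\in W$
with the form $(y,\cdot)^2$, we get an extension
\begin{equation}\label{griess}
0\to W\to\widehat H\to H\to1 .
\end{equation}
By a theorem of Griess \cite{Griess}, the automorphism group of the
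extraspecial group $2^{1+10}_+$ is a non-split extension of $\Or_{10}^+(2)$ by
$\F_2^{10}$. Over the subgroup $\Or_{10}^+(2)$ of $H$, the extension
\eqref{griess} is its pushout along the inclusion $\F_2^{10}\subset W$ of a
direct summand. So \eqref{griess} does not split.

Put $\pi=\pi_1(C)$. Since $H^2(\pi,W)=0$, the map $\pi\to H$ has a lift
$\lambda:\pi\to\widehat H$. Let $\varphi_\gamma$ be the second component of
$\lambda(\gamma)$. A cocycle $x:\pi\to W$ gives a homomorphism
$\pi\to W\rtimes\widehat H$. The obstruction to lifting it to the central
extension $\mathcal E\rtimes\widehat H$ is an element $Q_\lambda(x)$ of
$H^2(\pi,\F_q)=\F_q$. It depends only on the class of $x$, and is represented
by
$$(\gamma,\gamma')\mapsto
\varphi_\gamma(x(\gamma'))+\beta(x(\gamma),\gamma x(\gamma')).$$
This expression is quadratic in $x$. Its polarization at $x,y$ differs from
$(y(\gamma),\gamma x(\gamma'))$ by the coboundary of
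$\gamma\mapsto\beta(x(\gamma),y(\gamma))$. So $Q_\lambda$ is a quadratic form
on $\cH$ whose polar form is the given pairing. The formula also shows that
changing $\lambda$ by a cocycle $y$ adds $(y,\cdot)^2$ to $Q_\lambda$.

Consider a vanishing cycle. It is non-separating, so we may take it as $a_1$
in a standard system of generators $a_i,b_i$ of $\pi$. Then
$\lambda(a_1)=(1,\varphi)$ for some $\varphi$. The classes in $\delta W$ are
represented by the cocycles $x_w$, $w\in W$, with $x_w(b_1)=b_1w$ and $x_w=0$
on the other generators. We compute $Q_\lambda(x_w)$ by evaluating the relator
$\prod[a_i,b_i]$ on the images of the generators under $\lambda$, with
$\lambda(b_1)$ replaced by $\lambda(b_1)\cdot(w,0)$. The result is the
commutator of $\lambda(a_1)$ and $(w,0)$, namely $\varphi(w)$. Hence
$Q_\lambda$ vanishes on $\delta W$ if and only if $\lambda$ kills the
vanishing cycle.

Suppose that a form $Q$ as in the statement exists, and pull it back to
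$A^\perp$. There $Q-Q_\lambda$ has zero polar form, so it equals
$(y,\cdot)^2$ for some $y\in\cH$. After changing $\lambda$ we have
$Q=Q_\lambda$ on $A^\perp$. Then $\lambda$ kills all vanishing cycles, so it
factors through $\pi_1(S)$. It maps $\pi_1(\wt S)$ into the abelian group
$W$, hence trivially by \eqref{h1}. So $\lambda$ splits \eqref{griess}, a
contradiction.
\end{proof}

Let $V^+$ be the non-singular quadratic space of dimension $\dim V+1$ whose
quotient by the radical of the polar form is $V$. Then
$\Omega(V^+)=\Sp(V)$. Each $\delta\in\Delta$ has a unique singular lift
$\delta^+:W\to V^+$, and $T_{\delta^+}$ induces $1+\delta\delta^*$ on $V$. By
uniqueness, these lifts form a $\Gamma$-orbit stable under $H$, and they
satisfy condition (2).

The sum of the $\delta^+W$ maps onto $V$. It does not map isomorphically, by
Lemma~\ref{noform}, so it equals $V^+$. As in Proposition~\ref{hypotheses},
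the $\delta^+$ therefore span $\Hom_k(W,V^+)$ over $\F_2$.
Theorem~\ref{generation} gives $\Gamma=\Sp(V)$, and so
$G_{\rm ar}=G_{\rm geo}=\Sp(V)$.

In all four cases, Corollary~\ref{admissible} now completes the proof of
Theorem~\ref{main}.

\section{Proof of Theorem~\ref{generation}}\label{proofgen}

Each $T_\delta$ lies in $G(V)$. In the hermitian setting it is unipotent. In
the quadratic setting, $\delta\delta^*$ has even rank if $\dim V$ is even,
and $\Or(V)=\Omega(V)$ if $\dim V$ is odd. So we need only prove that
$G(V)\subset\Gamma$.

Put $P=\Hom_k(W,V)$ and $r=\dim_{\F_2}R$. By (2) we have $P=MR\oplus P_0$,
where $MR\simeq M\otimes_{\F_2}R$ and
$$P_0=\{x\in P\mid m^*x=0\text{ for all }m\in M\}.$$
The group generated by the $T_{\delta_i}$ acts trivially on $P_0$, and acts on
$M\otimes R$ through the first factor. We identify it with $\Or(M)$, and we
write $\kappa$ for the quadratic form on $M$. All elements of $M$ are
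singular as elements of $P$. In the quadratic setting this holds because the
form on $W$ is alternating. Let $M^0$ be the set of non-zero $e\in M$ with
$\kappa(e)=0$.

For $e\in M^0$ put $e^\perp=\{x\in P\mid e^*x=0\}$. For $x\in e^\perp$ and
$c\in R$ put
$$E_e(x,c)=1+xe^*+ex^*+ece^*.$$
A direct computation gives
\begin{equation}\label{eichler}
E_e(x,c)E_e(y,c')=E_e(x+y,\,c+c'+x^*y).
\end{equation}
Hence
$$D(e)=\{x\in e^\perp\mid E_e(x,c)\in\Gamma\text{ for some }c\in R\}$$
is an additive group. It has three further properties.
\begin{itemize}
\item If $\gamma\in\Gamma$ and $\gamma e\in M^0$, then
$\gamma D(e)=D(\gamma e)$, by conjugation.
\item It contains $eR$, because $E_e(eb,b+b^*)=1$ for $b\in R$.
\item It contains $M\cap e^\perp$. Indeed, for $m\in M\cap e^\perp$ the
element $E_e(m,\kappa(m))$ preserves $M$ and $\kappa$ and is trivial on
$P_0$, so it lies in $\Or(M)$.
\end{itemize}
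We shall prove that $D(e)=e^\perp$.

Choose $f\in M^0$ with $e^*f=1$, and let $M_1$ be the orthogonal of $e$ and
$f$ in $M$. Then $e^\perp=eR\oplus M_1R\oplus P_0$. The group $\Or(M_1)$
stabilizes $D(e)$. It is absolutely irreducible on $M_1$ and trivial on
$P_0$. Therefore
$$D(e)=eR\oplus M_1R_1\oplus P_1$$
for some $\F_2$-subspaces $R_1\subset R$ and $P_1\subset P_0$, with
$1\in R_1$. Put $P'=MR_1\oplus P_1$. Then
\begin{equation}\label{De}
D(e)=eR+(P'\cap e^\perp).
\end{equation}
The group $\Or(M)$ stabilizes $P'$ and is transitive on $M^0$. So \eqref{De}
holds for every $e\in M^0$, with the same $P'$.

We claim that $P'$ is stable under $\Gamma$. Let $x\in P'$ and
$\delta\in\Delta$. The conditions $\delta^*m=0$ and $m^*x=0$ define a subspace
of $M$ of codimension at most $2r$. The form $\kappa$ vanishes on a subspace
of dimension $\mu/2-1\geq2r+2$. So there are two distinct elements
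$e_1,e_2\in M^0$ that satisfy both conditions. Then $x\in D(e_j)$ and
$T_\delta e_j=e_j$ for $j=1,2$. By \eqref{De},
$$T_\delta x\in D(e_1)\cap D(e_2)\subset(e_1R+P')\cap(e_2R+P').$$
The right-hand side is $P'$, because $e_1\otimes(R/R_1)$ and
$e_2\otimes(R/R_1)$ meet trivially in $M\otimes(R/R_1)$. This proves the
claim. Since $\delta_1\in P'$, condition (1) gives $P'=P$. Thus
$D(e)=e^\perp$ for all $e\in M^0$.

Take $m,m'\in M_1$ with $m^*m'=1$, and let $b\in R$. By \eqref{eichler}, the
commutator of $E_e(m,c)$ and $E_e(m'b,c')$ is $E_e(0,b+b^*)$. So $\Gamma$
contains $E_e(0,b+b^*)$ for every $b\in R$.

In the hermitian setting, $E_e(x,c)$ is an isometry exactly when
$c+c^*=x^*x$. In the quadratic setting the condition is $(w,cw)=Q(xw)$ for
all $w\in W$. For given $x$, two solutions $c$ differ by a hermitian,
respectively alternating, element of $R$. Such an element has the form
$b+b^*$. Hence $\Gamma$ contains every isometry of the form $E_e(x,c)$.

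These isometries form the unipotent radical of the stabilizer of $eW$ in
$G(V)$. The same holds for $fW$, and the two stabilizers are opposite proper
parabolic subgroups. The group generated by the two radicals is normalized by
the common Levi subgroup, so it is normal in $G(V)$. It is not central, and
$G(V)$ is quasi-simple because $V$ has rank at least $\mu\geq10$. Therefore
$\Gamma=G(V)$. \qed

\end{document}
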